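# On Complete Subalgebras of Countably Closed Boolean Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** ZFC proves that a complete subalgebra of a countably closed complete Boolean algebra need not be countably closed. Unless $(2^{\aleph_0})^+$ is Mahlo in $L$, there is such a subalgebra of density $(2^{\aleph_0})^+$, the least possible.

## Introduction

Let $\kappa$ be a regular uncountable cardinal. We call a partial ordering *$\kappa$-closed* when all its descending sequences of length less than $\kappa$ have lower bounds. A complete Boolean algebra $B$ is *$\kappa$-closed* when some dense subset of $B^+$ is $\kappa$-closed in the ordering of $B$; for $\kappa=\omega_1$ one says *countably closed*. In Jech's game [5], two players take turns choosing the terms of a descending $\omega$-sequence in $B^+$, and the second player aims at a nonzero meet. If she has a winning strategy, $B$ is *game-closed*. The game-closed algebras are exactly the complete subalgebras of countably closed ones (see [6, 7]).

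Foreman [4] showed that game-closed algebras of density $\aleph_1$ are countably closed. Vojtáš [12] and Veličković [11] extended this to density at most $\mathfrak c=2^{\aleph_0}$. Jech and Shelah [7] forced a model of GCH with a counterexample of density $\aleph_2$, and left open whether ZFC provides one. Zapletal [13] later forced a related example, an $\omega_1$-closed ordering with a dense subset that contains no $\omega_1$-closed dense subset (see also [1]).

We answer the question of Jech and Shelah. Our examples embed in $\kappa$-closed algebras for any prescribed $\kappa$, and they fail even a weak consequence of countable closure. A *winning tactic* on $B$ is a map $\tau:B^+\to B^+$ with $\tau(b)\le b$ such that $\bigwedge_n b_n\neq0$ whenever $b_{n+1}\le\tau(b_n)$ for all $n$. A countably closed algebra has one: choose $\tau(b)$ in the closed dense set.

For $\kappa=\omega_1$ the theorem below gives a counterexample of density exactly $\mathfrak c^+$, which is optimal, under any one of the hypotheses
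$$2^{\aleph_1}=\mathfrak c,\qquad 2^{\mathfrak c}=\mathfrak c^+,\qquad \square_{\mathfrak c}.$$
In particular, an ordering with the properties forced in [7] exists in every model of GCH. By Jensen [8], $\square_{\mathfrak c}$ holds unless $\mathfrak c^+$ is Mahlo in $L$. We have not decided whether density $\mathfrak c^+$ can be attained when all three hypotheses fail.

Several ingredients come from earlier work. Debs [2] separated winning strategies from winning tactics in the topological Banach–Mazur game, where the goal is a nonempty intersection rather than a nonzero meet. Amalgamating a $\Delta$-system of positions and recording a play in a collapse both appear in [7]. Lemma 2 is a variant of known absorption arguments [3, 4, 6]. The last example uses Todorcevic's minimal walks [10], the Milner–Rado decomposition [9], and a way of guessing countable sequences familiar from Shelah's black boxes.

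We write $B(P)$ for the completion of $P$, and $Col(\kappa,\theta)$ for the sequences in $\theta$ of length less than $\kappa$, ordered by end-extension. Recall that $B(P)$ is a complete subalgebra of $B(P\times Col(\kappa,\theta))$.

**Theorem (ZFC).** *Let $\kappa$ be a regular uncountable cardinal and $\mu=2^{<\kappa}$. There is a partial ordering $P$ such that $B(P\times Col(\kappa,|P|))$ is $\kappa$-closed, while $B(P){\restriction}b$ has no winning tactic for any $b\ne0$. In particular, $B(P)$ is game-closed but not countably closed. Such a $P$ can be found*

*(a) of size $(2^\kappa)^+$;*

*(b) of size at most $2^\mu$;*

*(c) of size $\mu^+$, provided that $\square_\mu$ holds.*

## Matrix Conditions

Fix $\kappa$ and $\mu$ as in the theorem, so that $\kappa\le\mu=\mu^{<\kappa}$. Fix also a cardinal $\lambda>\kappa$, to be specified in each example. We write $e$ for the canonical map of an ordering into its completion. Thus $e(q)\le e(p)$ means that every condition below $q$ is compatible with $p$.

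**Definition.** A *matrix* is a sequence $p=\langle p_\alpha:\alpha\le\gamma_p\rangle$ such that

(1) $\gamma_p<\kappa$, and the $p_\alpha$ are functions into $\omega$ with a common domain $X_p\subseteq\lambda$;

(2) for every $x\in X_p$ and every limit $\delta\le\gamma_p$, there is an $m$ such that $p_\alpha(x)=m$ for unboundedly many $\alpha<\delta$.

We call $\gamma_p$ the *height*, the $p_\alpha$ the *rows*, $\bar p=p_{\gamma_p}$ the *top row*, and the elements of $X_p$ the *columns*. A matrix $q$ *extends* $p$ if

(3) $\gamma_q\ge\gamma_p$, and $q_\alpha\supseteq p_\alpha$ for all $\alpha\le\gamma_p$;

(4) whenever $\gamma_p\le\alpha\le\gamma_q$, the functions $q_\alpha{\restriction}X_p$ and $\bar p$ differ at fewer than $\kappa$ points.

Extension is a partial ordering. Every matrix can be extended by adding a column of zeros, and by repeating its top row up to any height below $\kappa$.

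**Lemma 1.** *Let $0<\nu<\kappa$, and let $p^i$ $(i<\nu)$ be matrices such that $p^j$ extends $p^i$ and $\bar p^j\supseteq\bar p^i$ whenever $i<j$.*

*(i) There is a matrix $p$ extending all $p^i$, with $X_p=\bigcup_iX_{p^i}$, each of whose rows is a union of fewer than $\kappa$ rows of the $p^i$.*

*(ii) If $q$ extends all $p^i$, then adding to $q$ one row, which differs from $\bar q$ at fewer than $\kappa$ points, yields a matrix $r$ with $\bar r\supseteq\bar p^i$ for all $i$.*

*Proof.* Let $X=\bigcup_iX_{p^i}$, $\gamma=\sup_i\gamma_{p^i}$ and $b=\bigcup_i\bar p^i$.

(i) If $\alpha\le\gamma_{p^i}$ for some $i$, let $p_\alpha$ be the union of the $p^i_\alpha$ over all such $i$. These $i$ form a final segment of $\nu$, so $p_\alpha$ is a function on $X$. If the supremum $\gamma$ is not attained, add the row $p_\gamma=b$. Then (2) holds at $\gamma$, because column $x$ has the value $b(x)$ in row $\gamma_{p^i}$ for all sufficiently large $i$. The other instances of (2)–(4) are inherited from the $p^i$ or follow from $b\supseteq\bar p^i$.

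(ii) By (4) and the regularity of $\kappa$, the functions $\bar q{\restriction}X$ and $b$ differ at fewer than $\kappa$ points. Let the new row agree with $b$ on $X$ and with $\bar q$ elsewhere. ∎

The next definition lists what our three examples have in common.

**Definition.** Suppose that each condition $p$ of a partial ordering $(P,\le)$ carries a matrix, whose data we denote by $X_p,\gamma_p,p_\alpha,\bar p$. Write $q\trianglelefteq p$ if $q\le p$ and $\bar q\supseteq\bar p$. We call $P$ a *matrix ordering* if

(5) whenever $q\le p$, the matrix of $q$ extends that of $p$;

(6) for all $p\in P$, $x<\lambda$ and $\delta<\kappa$ there is $q\le p$ with $x\in X_q$ and $\gamma_q\ge\delta$;

(7) every $\trianglelefteq$-descending sequence of length less than $\kappa$ has a $\le$-lower bound;

(8) if $q$ is a $\le$-lower bound of such a sequence, then some $r\le q$ is a $\trianglelefteq$-lower bound of it.

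**Lemma 2.** *If $P$ is a matrix ordering, then $B(P\times Col(\kappa,|P|))$ is $\kappa$-closed.*

*Proof.* Identify the collapse with the set $Col$ of sequences in $P$ of length less than $\kappa$. Say that $p$ *decides* $s$ if $p\le s$ or $p\perp s$.

Any $p$ can be strengthened to decide fewer than $\kappa$ given conditions $s_\xi$. To see this, build a $\trianglelefteq$-descending sequence below $p$. At stage $\xi$, take a lower bound by (7), strengthen it to decide $s_\xi$, and apply (8). At the end take a lower bound again.

For $(p,c)\in P\times Col$, define $I(p,c)\subseteq\operatorname{dom}c$ recursively:
$$\xi\in I(p,c)\iff p\le c(\xi)\ \text{ and }\ c(\xi)\trianglelefteq c(\eta)\text{ for all }\eta\in I(p,c)\cap\xi .$$
If $p$ decides all terms of $c$ and $(p',c')\le(p,c)$, then the same terms of $c$ lie above $p$ and above $p'$. Hence in that case
$$I(p',c')\cap\operatorname{dom}c=I(p,c).\tag{$*$}$$

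Let $Q$ consist of those $(p,c)$ such that $p$ decides all terms of $c$, the sequence $c$ has a last term, this term is $p$, and its index belongs to $I(p,c)$.

The set $Q$ is dense. Given $(p,c)$, we may assume that $p$ decides all terms of $c$. By (8) there is $r\le p$ with $r\trianglelefteq c(\xi)$ for all $\xi\in I(p,c)$. Then $(r,c^\frown\langle r\rangle)\in Q$ by $(*)$.

Now suppose that $(p,c),(p',c')\in Q$ and $e(p',c')\le e(p,c)$. Since $Col$ is separative, $c'\supseteq c$, so $p$ is a term of $c'$. As $p'$ decides $p$ and is compatible with it, $p'\le p$. By $(*)$, the last indices of $c$ and of $c'$ both belong to $I(p',c')$. Therefore $p'\trianglelefteq p$.

Consequently, a descending sequence in $e[Q]$ of length less than $\kappa$ comes from pairs $(p^i,c^i)$ in which the $p^i$ are $\trianglelefteq$-descending and the $c^i$ increase. By (7) these pairs have a lower bound, and by density they have one in $Q$. ∎

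We turn to tactics. Let $P$ be a matrix ordering, and suppose that some $B(P){\restriction}b$ has a winning tactic $\tau$. Fix $u\in P$ with $e(u)\le b$. For each $q\le u$ choose $\sigma(q)\le q$ with $e(\sigma(q))\le\tau(e(q))$. Then
$$\text{if }q^0\le u\text{ and }q^{n+1}\le\sigma(q^n)\text{ for all }n,\text{ then }\bigwedge_ne(q^n)\ne0.\tag{$**$}$$
In each example we shall derive a contradiction from the existence of such $u$ and $\sigma$. The next two lemmas assume that they exist.

**Definition.** Let $p\le u$, $x\in X_p$ and $n<\omega$. The condition $p$ is *$(x,n)$-blocked* if for every $q\le p$ with $\gamma_q>\gamma_p$, the condition $r=\sigma(q)$ satisfies $r_\alpha(x)<n$ for some $\alpha$ with $\gamma_p<\alpha\le\gamma_r$.

**Lemma 3.** *For every $p\le u$ and $x<\lambda$, some $p'\le p$ is $(x,n)$-blocked for some $n$.*

*Proof.* Suppose not, and take $p^0\le p$ with $x\in X_{p^0}$. Given $p^n$, which is not $(x,n)$-blocked, choose $q^n\le p^n$ of greater height such that $p^{n+1}=\sigma(q^n)$ has
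$$p^{n+1}_\alpha(x)\ge n\quad\text{whenever }\gamma_{p^n}<\alpha\le\gamma_{p^{n+1}}.$$
The heights increase to a limit ordinal $\delta<\kappa$.

By $(**)$ there is an $r$ with $e(r)\le e(p^n)$ for all $n$. By (6) we may assume that $x\in X_r$ and $\gamma_r\ge\delta$. Since $r$ is compatible with every $p^n$, their matrices agree on common entries. Thus $r_\alpha(x)\ge n$ whenever $\gamma_{p^n}<\alpha<\delta$. This contradicts (2). ∎

**Lemma 4.** *Let $q$ be a condition of height $\gamma+1$, and let $x_i$ $(i<\kappa)$ be distinct columns with $\bar q(x_i)=n$. Suppose that $q\le p^i\le u$, where $p^i$ has height $\gamma$ and $x_i\in X_{p^i}$. Then some $p^i$ is not $(x_i,n)$-blocked.*

*Proof.* Let $r=\sigma(q)$. There are fewer than $\kappa$ rows $r_\alpha$ with $\alpha>\gamma$, and by (4) each differs from $\bar q$ on fewer than $\kappa$ columns of $q$. So for some $i$ we have $r_\alpha(x_i)=n$ in all these rows. Then $q$ witnesses that $p^i$ is not $(x_i,n)$-blocked. ∎

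Suppose that matrices $p^i$ $(i<\kappa)$ have the same height $\gamma$ and agree on common columns, and that $x_i$ is a column of $p^i$ and of no other $p^j$. Their *$n$-amalgam* is the matrix $q$ of height $\gamma+1$ defined as follows. For $\alpha\le\gamma$ let $q_\alpha=\bigcup_ip^i_\alpha$. The top row takes the value $n$ at every $x_i$ and agrees with $q_\gamma$ elsewhere. This $q$ extends every $p^i$, because on $X_{p^i}$ the new row differs from $\bar p^i$ at most at $x_i$.

For part (a), let $\lambda=(2^\kappa)^+$, and let $P_1$ be the set of matrices with at most $\kappa$ columns, ordered by extension. It is a matrix ordering by Lemma 1, and $|P_1|=\lambda^\kappa=\lambda$.

**Lemma 5.** *No $B(P_1){\restriction}b$ has a winning tactic.*

*Proof.* Otherwise we have $u$ and $\sigma$ as above. For each $x<\lambda$ choose $n_x$ and an $(x,n_x)$-blocked condition $p^x\le u$. Since $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$, the $\Delta$-system lemma gives a set $Y\subseteq\lambda$ of size $\lambda$ and a set $R$ such that $X_{p^x}\cap X_{p^y}=R$ for distinct $x,y\in Y$. We may assume that $Y\cap R=\emptyset$.

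There are at most $2^\kappa$ possibilities for $n_x$, the height of $p^x$, and the restriction of $p^x$ to the columns in $R$. Choose distinct $x_i\in Y$ $(i<\kappa)$ for which these data coincide, with $n_{x_i}=n$. The $n$-amalgam of the $p^{x_i}$ belongs to $P_1$ and contradicts Lemma 4. ∎

Lemmas 2 and 5 prove (a).

## Conditions with Frames

From now on $\lambda=\mu^+$. The first example needs more than $2^\kappa$ columns because a set of $\kappa$ columns supports $2^\kappa$ matrices. We now restrict the matrices that may occur.

A *ring* is a family of subsets of $\lambda$ closed under differences and under unions of fewer than $\kappa$ sets. The *level sets* of a matrix $p$ are the sets $\{x:p_\alpha(x)=m\}$; there are fewer than $\kappa$ of them. The matrix is *$\mathcal A$-measurable* if they all belong to $\mathcal A$. We write $p{\restriction}\alpha$ for the restriction of $p$ to the columns below $\alpha$.

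Since $\mu^{<\kappa}=\mu$, a family of size at most $\mu$ generates a ring of size at most $\mu$, and it has at most $\mu$ measurable matrices. If a ring contains the singletons of the columns involved, then measurability is preserved by adding a column of zeros, by repeating the top row, and by both constructions of Lemma 1.

**Definition.** A *frame* is a ring $\mathcal A$ of size at most $\mu$ whose union is an ordinal $\alpha_{\mathcal A}<\lambda$ and which contains $\{x\}$ for every $x<\alpha_{\mathcal A}$. A frame $\mathcal A'$ *extends* $\mathcal A$ if $\mathcal A\subseteq\mathcal A'$ and $A\cap\alpha_{\mathcal A}\in\mathcal A$ for all $A\in\mathcal A'$.

The ordering $P_2$ consists of the pairs $(\mathcal A,p)$ where $\mathcal A$ is a frame and $p$ is an $\mathcal A$-measurable matrix. It is ordered by extension in both coordinates.

Intersection with an ordinal commutes with the ring operations. This gives the following test:

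(†) If a frame $\mathcal A'\supseteq\mathcal A$ is generated by sets whose intersections with $\alpha_{\mathcal A}$ lie in the frame $\mathcal A$, then $\mathcal A'$ extends $\mathcal A$.

In particular, a frame can be extended by adding singletons up to any ordinal below $\lambda$. Also, the union of a chain of fewer than $\lambda$ frames, each extending the earlier ones, generates a frame extending them all. If the length of the chain has cofinality $\kappa$, the union is already a frame.

**Lemma 6.** *$P_2$ is a matrix ordering of size at most $2^\mu$.*

*Proof.* There are at most $\lambda\cdot(2^\mu)^\mu=2^\mu$ frames, each with at most $\mu$ measurable matrices. Clause (5) is immediate. For (6), extend the frame past $x$, add the column $x$ if necessary, and repeat the top row. For (7), pair the matrix of Lemma 1(i) with the frame generated by the union of the given frames. For (8), use Lemma 1(ii) and keep the frame of the given lower bound. ∎

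**Lemma 7.** *No $B(P_2){\restriction}b$ has a winning tactic.*

*Proof.* Otherwise we have $u=(\mathcal A_0,v)$ and $\sigma$ satisfying $(**)$. We build a chain of frames $\mathcal A_\xi$ $(\xi<\lambda)$, each extending the earlier ones, and put $x_\xi=\alpha_{\mathcal A_\xi}$. At a limit stage, take the frame generated by the union. Given $\mathcal A_\xi$, use Lemma 3 to choose $n_\xi$ and an $(x_\xi,n_\xi)$-blocked condition
$$(\mathcal A_{\xi+1},p^\xi)\le(\mathcal A_\xi,v).$$
Thus $x_\xi\in X_{p^\xi}\subseteq x_{\xi+1}$.

The matrix $p^\xi{\restriction}x_\xi$ is $\mathcal A_\xi$-measurable. If $\operatorname{cf}\xi=\kappa$, it is therefore $\mathcal A_\eta$-measurable for some $\eta<\xi$. By Fodor's lemma, one $\eta$ works for stationarily many $\xi$, and $\mathcal A_\eta$ has at most $\mu$ measurable matrices. Hence there are a matrix $s$, a number $n$ and an increasing sequence $\langle\xi_i:i<\kappa\rangle$ with
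$$p^{\xi_i}{\restriction}x_{\xi_i}=s\quad\text{and}\quad n_{\xi_i}=n\qquad(i<\kappa).$$
The columns of $p^{\xi_i}$ outside $X_s$ lie in the interval $[x_{\xi_i},x_{\xi_i+1})$, and these intervals are pairwise disjoint. So we may form the $n$-amalgam $q$ of the $p^{\xi_i}$, with distinguished columns $x_{\xi_i}$.

Let $\zeta=\sup_i\xi_i$, and let $\mathcal A$ be the frame generated by $\mathcal A_\zeta$ and the level sets of $q$. For each $i<\kappa$, the matrix $q{\restriction}x_{\xi_i+1}$ is $\mathcal A_{\xi_i+1}$-measurable. Indeed, its rows other than the top one are unions of rows of the $p^{\xi_j}$ with $j\le i$, and its top row differs from the preceding row at fewer than $\kappa$ points.

By (†), $\mathcal A$ extends every $\mathcal A_{\xi_i+1}$. Thus $(\mathcal A,q)\le(\mathcal A_{\xi_i+1},p^{\xi_i})$ for all $i$, contrary to Lemma 4. ∎

Lemmas 2, 6 and 7 prove (b).

## Conditions of Bounded Order Type

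Assume $\square_\mu$, still with $\lambda=\mu^+$. We shall fix in advance one ring that contains enough amalgams.

Call a family $\mathcal F$ of bounded subsets of $\lambda$ *thin* if $|\{A\cap\alpha:A\in\mathcal F\}|\le\mu$ for every $\alpha<\lambda$. A union of at most $\mu$ thin families is thin. Fix an ordinal $\rho$ of cofinality $\kappa$, with $\mu<\rho<\lambda$, that is closed under ordinal addition and multiplication. Every nonempty final segment of $\rho$ has order type $\rho$.

**Lemma 8.** *There are a stationary set $S\subseteq\lambda$ of ordinals of cofinality $\omega$ and a thin family $\mathcal D$ of subsets of $S$ such that*

*(i) every $D\in\mathcal D$ has order type less than $\rho$;*

*(ii) if $\beta\in D\in\mathcal D$, then $D\cap\beta$ is bounded in $\beta$;*

*(iii) for every $\delta<\lambda$, countably many members of $\mathcal D$ cover $S\cap\delta$.*

*Proof.* Take a $\square_\mu$-sequence. That is, for limit $\delta<\lambda$ the set $C_\delta$ is a club in $\delta$ of order type at most $\mu$, and $C_\zeta=C_\delta\cap\zeta$ for each limit point $\zeta<\delta$ of $C_\delta$. For some $\eta$ the set
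$$S=\{\beta:\operatorname{cf}\beta=\omega,\ \operatorname{otp}C_\beta=\eta\}$$
is stationary. Delete the first $\eta+1$ elements from each $C_\delta$ of order type greater than $\eta$. The result is still a $\square_\mu$-sequence, and now no $C_\delta$ has a limit point in $S\cap\delta$.

Put $C_0=\emptyset$ and $C_{\varepsilon+1}=\{\varepsilon\}$. The family of all $C_\delta$ is thin: for $\alpha<\delta$, the set $C_\delta\cap\alpha$ is the union of a finite set and some $C_\zeta$ with $\zeta\le\alpha$.

The intervals
$$J^\delta_\varepsilon=\{\beta\le\varepsilon:C_\delta\cap[\beta,\varepsilon)=\emptyset\}\qquad(\varepsilon\in C_\delta)$$
partition $\delta$. Define
$$W^0_\delta=\{\delta\},\qquad W^{n+1}_\delta=\bigcup_{\varepsilon\in C_\delta}\bigl(W^n_\varepsilon\cap J^\delta_\varepsilon\bigr),$$
and let $\mathcal D=\{S\cap W^n_\delta:\delta<\lambda,\ n<\omega\}$. Induction on $\delta$ gives $\bigcup_nW^n_\delta=\delta+1$, which proves (iii). Induction on $n$ shows that $\operatorname{otp}W^n_\delta$ is at most the ordinal power $\mu^n$, which proves (i).

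For (ii), we show by induction on $n$ that $W^n_\delta\cap\beta$ is bounded in $\beta$ whenever $\beta\in S\cap W^n_\delta$. The case $n=0$ is trivial. Suppose that $\beta\in S\cap W^n_\varepsilon\cap J^\delta_\varepsilon$. Since $C_\delta\cap\beta$ is bounded in $\beta$, the interval $J^\delta_\varepsilon$ contains a nonempty final segment of $\beta$. On that segment $W^{n+1}_\delta$ agrees with $W^n_\varepsilon$, so the induction hypothesis applies.

Finally, $\{W^n_\delta:\delta<\lambda\}$ is thin, again by induction on $n$. Given $\alpha$, there are at most $\mu$ ordinals $\delta\le\alpha$. For $\delta>\alpha$, the set $W^{n+1}_\delta\cap\alpha$ is determined by $C_\delta\cap\alpha$ and $W^n_\varepsilon\cap\alpha$, where $\varepsilon=\min(C_\delta\setminus\alpha)$. ∎

**Lemma 9.** *There is a thin ring $\mathcal B$, containing all singletons and closed under intersection with ordinals, that has the following property.*

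*Let $t^j$ $(j<\lambda)$ be $\mathcal B$-measurable matrices of the same height. Suppose that each $X_{t^j}$ is nonempty, has order type less than $\rho$, and lies entirely below $X_{t^k}$ whenever $j<k$. Then there is a $\mathcal B$-measurable matrix $t$ with $\operatorname{otp}X_t<\rho$ such that, for at least $\kappa$ many $j$, the matrix $t^j$ is the restriction of $t$ to the columns in some interval.*

*Proof.* For a thin family $\mathcal F$, let $\operatorname{cl}\mathcal F$ be the ring generated by the singletons and the sets $A\cap\alpha$ with $A\in\mathcal F$ and $\alpha<\lambda$. This ring contains $\mathcal F$, is closed under intersection with ordinals, and is thin because $\mu^{<\kappa}=\mu$.

We define increasing thin rings $\mathcal B_\nu$ for $\nu<\kappa$. At $0$ and at limit stages, apply $\operatorname{cl}$ to the union of the earlier rings.

Suppose that $\mathcal B_\nu$ is given. For each $\beta\in S$, list as $\langle w_{\beta,c}:c<\mu\rangle$ all $\omega$-sequences of $\mathcal B_\nu$-measurable matrices whose columns lie below $\beta$. This is possible by thinness and $\mu^{\aleph_0}=\mu$.

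Consider parameters $D\in\mathcal D$, $c<\mu$, $\gamma<\kappa$ and $\eta<\rho$. For $\beta\in D$ put
$$I_\beta=\{x<\beta:D\cap[x,\beta)=\emptyset\}.$$
These are pairwise disjoint intervals, and by Lemma 8(ii), $I_\beta$ is a nonempty final segment of $\beta$. Let $t_\beta$ be the first term of $w_{\beta,c}$, if there is one, that has height $\gamma$ and whose columns form a subset of $I_\beta$ of order type $\eta$. Placing the $t_\beta$ side by side gives a matrix $t(D,c,\gamma,\eta)$ of height $\gamma$. Its columns have order type at most $\eta\cdot\operatorname{otp}D<\rho$.

The restriction $t(D,c,\gamma,\eta){\restriction}\alpha$ is determined by $c,\gamma,\eta$, the set $D\cap\alpha$, and $t_\beta{\restriction}\alpha$ for $\beta=\min(D\setminus\alpha)$, when that matrix is defined. Each of these data has at most $\mu$ possible values. So the level sets of all the matrices $t(D,c,\gamma,\eta)$ form a thin family. Let $\mathcal B_{\nu+1}$ be the result of applying $\operatorname{cl}$ to the union of this family and $\mathcal B_\nu$.

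Put $\mathcal B=\bigcup_{\nu<\kappa}\mathcal B_\nu$. This is a thin ring with the stated closure properties.

Now let $t^j$ $(j<\lambda)$ be as in the statement, of height $\gamma$. After passing to a subsequence of length $\lambda$, we may assume that they are all $\mathcal B_\nu$-measurable for one $\nu$, and that their column sets have one order type $\eta$. We use the lists $w_{\beta,c}$ of stage $\nu$.

For all $\beta$ in a club, every interval $[\xi,\beta)$ with $\xi<\beta$ contains some $X_{t^j}$. For each $\beta\in S$ in this club, choose an $\omega$-sequence of the $t^j$ whose columns lie below $\beta$ and whose least columns converge to $\beta$. This sequence is $w_{\beta,c}$ for some $c<\mu$, and one $c$ occurs for a set $E$ of $\lambda$ many $\beta$.

Take $\delta<\lambda$ with $|E\cap\delta|\ge\kappa$. By Lemma 8(iii), some $D\in\mathcal D$ satisfies $|E\cap D|\ge\kappa$. Let $t=t(D,c,\gamma,\eta)$. For every $\beta\in E\cap D$, the matrix $t_\beta$ is defined, is one of the $t^j$, and is the restriction of $t$ to $I_\beta$. Different $\beta$ give different $j$. ∎

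**Definition.** The ordering $P_3$ consists of the $\mathcal B$-measurable matrices $p$ with $\operatorname{otp}X_p<\rho$. We put $q\le p$ if $q$ extends $p$ and

(9) whenever $\operatorname{cf}\delta\ge\kappa$ and $X_p\cap\delta$ is unbounded in $\delta$, the set $(X_q\setminus X_p)\cap\delta$ is bounded in $\delta$.

This relation is transitive. The purpose of (9) is to keep order types below $\rho$ at limits.

**Lemma 10.** *$P_3$ is a matrix ordering of size $\lambda$.*

*Proof.* For each $\alpha<\lambda$ there are at most $\mu$ conditions with columns below $\alpha$, so $|P_3|=\lambda$. Clause (5) is immediate. Clauses (6) and (8) hold because adding rows, or a single column, respects both (9) and the bound on order types.

For (7), let $\langle p^i:i<\nu\rangle$ be $\trianglelefteq$-descending, with $0<\nu<\kappa$, and let $p$ be the matrix from Lemma 1(i). It is $\mathcal B$-measurable. It satisfies (9) with respect to each $p^i$, since a union of fewer than $\kappa$ bounded subsets of $\delta$ is bounded when $\operatorname{cf}\delta\ge\kappa$.

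Suppose that $\operatorname{otp}X_p\ge\rho$, and let $\delta$ be the supremum of the first $\rho$ elements of $X_p$. Then $\operatorname{cf}\delta=\kappa$, so some $X_{p^i}\cap\delta$ is unbounded in $\delta$. By (9), $X_{p^i}$ contains a nonempty final segment of $X_p\cap\delta$. That segment has order type $\rho$, a contradiction. Hence $p\in P_3$. ∎

**Lemma 11.** *No $B(P_3){\restriction}b$ has a winning tactic.*

*Proof.* Otherwise we have $u$ and $\sigma$ satisfying $(**)$. For each $x<\lambda$ choose $n_x$ and an $(x,n_x)$-blocked condition $p^x\le u$.

Let $T$ be the set of $\alpha<\lambda$ of cofinality $\kappa$ for which there is $x(\alpha)\ge\alpha$ such that $X_{p^{x(\alpha)}}\cap\alpha$ is bounded in $\alpha$. We claim that $T$ contains all sufficiently large ordinals of cofinality $\kappa$ below $\lambda$. If not, choose an increasing sequence $\langle\beta_\eta:\eta<\rho\rangle$ of such ordinals outside $T$, and take $x<\lambda$ above them all. Then $X_{p^x}$ meets every interval $[\beta_\eta,\beta_{\eta+1})$, contrary to $\operatorname{otp}X_{p^x}<\rho$.

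By Fodor's lemma and the thinness of $\mathcal B$, there are $\varepsilon<\lambda$, a matrix $s$ with $X_s\subseteq\varepsilon$, and a number $n$ such that
$$p^{x(\alpha)}{\restriction}\alpha=s\quad\text{and}\quad n_{x(\alpha)}=n$$
for unboundedly many $\alpha\in T$. Let $\gamma$ be the height of $s$. From these $\alpha$ choose an increasing sequence $\langle\alpha_j:j<\lambda\rangle$ above $\varepsilon$ such that, with $x_j=x(\alpha_j)$,
$$X_{p^{x_j}}=X_s\cup Y_j,\qquad x_j\in Y_j\subseteq[\alpha_j,\alpha_{j+1}).$$

Form $t^j$ by restricting $p^{x_j}$ to $Y_j$ and adding one row, which takes the value $n$ at $x_j$ and otherwise repeats the top row. Lemma 9 applies to the $t^j$. It gives a matrix $t$ of height $\gamma+1$ and a set $J$ of $\kappa$ indices such that each $t^j$ with $j\in J$ is the restriction of $t$ to an interval.

Let $q$ be the matrix of height $\gamma+1$ with columns $X_s\cup(X_t\setminus\varepsilon)$ that agrees with $t$ on $X_t\setminus\varepsilon$ and equals $s$, with its top row repeated, on $X_s$. Then $q$ is $\mathcal B$-measurable and $\operatorname{otp}X_q<\rho$, so $q\in P_3$.

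Fix $j\in J$. The matrix $q$ extends $p^{x_j}$, and $\bar q(x_j)=n$. To check (9), suppose that $X_{p^{x_j}}\cap\delta$ is unbounded in $\delta$. If $X_s\cap\delta$ is unbounded in $\delta$, then $\delta\le\varepsilon$ and $X_q\cap\delta\subseteq X_s$. Otherwise $Y_j\cap\delta$ is unbounded in $\delta$. Since $t^j$ is the restriction of $t$ to an interval, every column of $q$ between $\min Y_j$ and $\delta$ then belongs to $Y_j$. In both cases (9) holds.

Thus $q\le p^{x_j}$ for all $j\in J$, contrary to Lemma 4. ∎

Lemmas 2, 10 and 11 prove (c), and the theorem follows.
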